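# Topology and regularity for doubling measures in arbitrary codimension

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

The subject of this paper is the extent to which the doubling behavior of a measure forces its support to be regular. Kenig and Toro [KT] showed that if a measure in $\mathbf R^{n+1}$ doubles asymptotically like $n$-dimensional Lebesgue measure, then its support is asymptotically flat. David, Kenig and Toro [DKT] extended this to every codimension and proved the converse. For $n\ge 3$ both papers assume that the support is already close to a plane at all small scales. The light cone in $\mathbf R^4$ shows that some assumption is needed.

In codimension one the Kowalski–Preiss classification of uniform measures [KP] says exactly what has to be ruled out. In higher codimension there is no classification, and Nimer [N2] has found infinitely many further singular examples. The known theorems either assume flatness with a small constant obtained by compactness, or allow a singular set.

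We prove that, in every dimension and codimension, the only obstruction to regularity is topological. Flatness can be replaced by a scale invariant homological condition which involves no small constant. This condition is also necessary, and the top degree in which we impose it cannot be lowered.

We now give the definitions and describe the contents of the paper. Throughout, $1\le n<d$, $\Sigma\subset\mathbf R^d$ is a nonempty closed set, $B(Q,r)$ is an open ball, and
$$A(Q,s,r)=\{X: s<|X-Q|<r\}.$$
Homology is singular homology with coefficients in $\mathbf Z_2$, and cycles are reduced cycles. For $Q\in\Sigma$ let
$$\theta(Q,r)=\inf_V\frac1r\,D[\Sigma\cap B(Q,r),V\cap B(Q,r)],$$
where $V$ runs over the $n$-planes through $Q$ and $D$ is Hausdorff distance.

*Definition* 1.1. The set $\Sigma$ is *$\delta$-Reifenberg flat* if for each compact set $K$ there is $R>0$ such that $\theta(Q,r)\le\delta$ for $Q\in\Sigma\cap K$ and $r\le R$. It is *Reifenberg flat with vanishing constant* if this holds for every $\delta>0$.

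*Definition* 1.2. A Radon measure $\mu$ with support $\Sigma$ is *asymptotically optimally doubling* if for each compact set $K$ and each $\varepsilon>0$ there is $R>0$ such that, for $Q\in\Sigma\cap K$ and $r\le R$,
$$\left|\frac{\mu(B(Q,\tau r))}{\mu(B(Q,r))}-\tau^n\right|\le\varepsilon\quad\text{for all }\tau\in[\tfrac12,1].\tag{1.1}$$

THEOREM ([KT], [DKT]). *Every Reifenberg flat set with vanishing constant is the support of an asymptotically optimally doubling measure. Conversely, the support of such a measure is Reifenberg flat with vanishing constant if $n\le2$, or if it is $\delta(n,d)$-Reifenberg flat for a sufficiently small $\delta(n,d)$.*

Without flatness, the singular set has dimension at most $n-3$ [N3]. For further results see [PTT] and, in codimension one, [L] and [BL].

*Definition* 1.3. Let $\Lambda\ge2$. The set $\Sigma$ is *$(k,\Lambda)$-acyclic at $(Q,r)$* if, for $0\le j\le k$, every $j$-cycle in $\Sigma\cap A(Q,r/2,r)$ bounds in $\Sigma\cap A(Q,r/\Lambda,\Lambda r)$. It is *annularly $k$-acyclic* if for each compact set $K$ there are $\Lambda$ and $R>0$ such that this holds for $Q\in\Sigma\cap K$ and $r\le R$.

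Related conditions are familiar in quasiconformal geometry (see [V]). The constant $\Lambda$ may be arbitrarily large.

MAIN THEOREM. *The following statements are equivalent:*

1. *$\Sigma$ is Reifenberg flat with vanishing constant.*
2. *$\Sigma$ is annularly $(n-3)$-acyclic and is the support of an asymptotically optimally doubling measure.*

For $n\le2$ the topological condition is empty, and we recover the known theorem. For $n=3$ it only asks that two points of an annulus can be joined by a path in a larger annulus. For every $n\ge3$ the theorem fails if $n-3$ is replaced by $n-4$ (Proposition 4.1). Theorem 3.1 is a quantitative version.

*Definition* 1.4. The set $\Sigma$ is *linearly locally contractible* if for each compact set $K$ there are $\Lambda\ge1$ and $R>0$ such that $\Sigma\cap B(Q,r)$ contracts to a point inside $\Sigma\cap B(Q,\Lambda r)$, for $Q\in\Sigma\cap K$ and $r\le R$.

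THEOREM. *A linearly locally contractible topological $n$-manifold $\Sigma\subset\mathbf R^d$ is the support of an asymptotically optimally doubling measure if and only if it is Reifenberg flat with vanishing constant.*

This is Corollary 4.1. It covers Lipschitz graphs of any slope, and all bi-Lipschitz or quasisymmetric images of $\mathbf R^n$. Since the measure is arbitrary, it applies to harmonic measure, and to the elliptic measures of [DFM] on boundaries of higher codimension.

Behind these results is a Bernstein theorem for the measures which arise as blow-ups.

*Definition* 1.5. A nonzero Radon measure $\nu$ is *$n$-uniform* if $\nu(B(X,r))=\omega_nr^n$ for all $X\in\operatorname{spt}\nu$ and $r>0$, where $\omega_n$ is the volume of the unit ball of $\mathbf R^n$. It is *conical* if moreover $\nu(rE)=r^n\nu(E)$ for all $r>0$ and all Borel sets $E$. It is *flat* if it is $\mathcal H^n$ restricted to an $n$-plane.

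THEOREM. *An $n$-uniform measure whose support is $(n-3,\Lambda)$-acyclic at all points and scales, for some $\Lambda$, is flat.*

One may compare this with Prill's theorem [Pr] that a complex algebraic cone which is a topological manifold is linear. The replacement of a priori flatness by topological hypotheses appears, for a different problem in codimension one, in [BE].

In Section 2 we study uniform cones. By Preiss's work [P] such a cone lies in a quadric. He proves that a cone close to a plane is flat by testing this quadric at a point near a suitable eigenvector, and closeness to a plane supplies that point. Our main observation is that a point which serves the same purpose is supplied by the Borsuk–Ulam theorem. Dimension reduction and Poincaré duality then lower the required acyclicity from degree $n-2$ to degree $n-3$.

In Section 3 we pass acyclicity to blow-up limits. In Section 4 we complete the proof of the Main Theorem and show that it is sharp. We also characterize $C^{1,\beta}$ submanifolds, and show that $\delta(n,d)$ in the theorem of [KT] and [DKT] can be taken to be $1/5$ for all $n$ and $d$.

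We do not classify uniform measures, and that problem remains open. Our proof needs the topological hypothesis in scale invariant form, so it does not settle the following.

CONJECTURE. *An $n$-uniform measure whose support is a topological manifold is flat.*

## 2. The topology of uniform cones

In this section we show that a nonflat uniform cone has nontrivial homology. We first recall the results that we use. For $n$-uniform $\nu$, $X\in\operatorname{spt}\nu$ and $r>0$, put
$$\nu_{X,r}(E)=r^{-n}\nu(X+rE).$$

THEOREM ([P]; see also [DL], [Pi]). *Let $\nu$ be $n$-uniform. As $r\to\infty$, $\nu_{X,r}$ converges weakly to a conical $n$-uniform measure $\nu_\infty$. If $\nu_\infty$ is flat, or if $n\le2$, then $\nu$ is flat.*

THEOREM ([N2], Theorem 3.1). *The support of a conical $3$-uniform measure meets the unit sphere in a finite union of disjoint round $2$-spheres.*

THEOREM (Reifenberg; see [DT], Theorem 1.1). *There is $\delta_0(n,d)>0$ with the following property. Suppose that $Q\in\Sigma$ and that $\theta(P,s)\le\delta_0$ for $P\in\Sigma\cap B(Q,10r)$ and $s\le10r$. Then there are an $n$-plane $V$ through $Q$ and a homeomorphism $g$ of $\mathbf R^d$ such that $|g(X)-X|\le r/10$ for all $X$, and*
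$$\Sigma\cap B(Q,r)=g(V)\cap B(Q,r).$$

By uniqueness of the Laplace transform, a nonzero measure $\nu$ is $n$-uniform if and only if
$$\int e^{-s|Y-X|^2}\,d\nu(Y)=(\pi/s)^{n/2}\quad\text{for all }X\in\operatorname{spt}\nu,\ s>0.\tag{2.1}$$

*Remark* 2.1. An $n$-uniform measure supported in an $n$-plane is flat. Indeed, by differentiation of measures it is $\mathcal H^n$ restricted to its support. Its values on balls then show that the support has full measure in the plane.

THEOREM 2.1. *Let $\nu$ be a nonflat conical $n$-uniform measure with support $\Sigma$. Then there is a linear map $\Pi:\mathbf R^d\to\mathbf R^{n-1}$ which has no zero on $\Sigma\setminus\{0\}$.*

THEOREM 2.2. *Let $\nu$ be a conical $n$-uniform measure with support $\Sigma$. Then $\nu$ is flat in each of the following cases:*

1. *$\widetilde H_j(\Sigma\setminus\{0\})=0$ for $0\le j\le n-2$.*
2. *$\Sigma\setminus\{0\}$ is a topological $n$-manifold, and $\widetilde H_j(\Sigma\setminus\{0\})=0$ for $0\le j\le n-3$.*

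The proofs use two known facts, the quadric of [P] and the central symmetry of uniform cones [N1]. We include the short argument.

LEMMA 2.1. *Let $\nu$ be a conical $n$-uniform measure with support $\Sigma$. Let $d\gamma=(2\pi)^{-n/2}e^{-|Y|^2/2}d\nu$, and define a nonnegative symmetric operator $T$ by*
$$\langle TX,X\rangle=\int\langle X,Y\rangle^2\,d\gamma(Y).$$
*Then $\Sigma=-\Sigma$, $\operatorname{tr}T=n$, and $\langle TX,X\rangle=|X|^2$ for $X\in\Sigma$.*

*Proof of Lemma* 2.1. Let $X\in\Sigma$. For $t\ge0$ we have $tX\in\Sigma$, so (2.1) gives
$$\int e^{t\langle X,Y\rangle}\,d\gamma(Y)=e^{t^2|X|^2/2}.\tag{2.2}$$
Both sides are entire in $t$, so (2.2) holds for all real $t$. Two derivatives at $t=0$ give $\langle TX,X\rangle=|X|^2$. Since $0\in\Sigma$, radial functions have the same integrals against $\nu$ as against Lebesgue measure in $\mathbf R^n$. Hence $\operatorname{tr}T=\int|Y|^2d\gamma=n$.

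Let $a=\operatorname{dist}(-X,\Sigma)$. For $t>0$ and $Y\in\Sigma$ we have $|Y+tX|\ge at$. By (2.2) at $-t$,
$$(2\pi)^{n/2}=\int e^{-|Y+tX|^2/2}\,d\nu(Y)\le e^{-a^2t^2/4}\int e^{-|Y+tX|^2/4}\,d\nu(Y).$$
Every ball of radius $r$ has measure at most $\omega_n(2r)^n$, so the last integral is bounded independently of $t$. Letting $t\to\infty$ gives $a=0$. □

*Proof of Theorem* 2.1. Let $\lambda_1\ge\dots\ge\lambda_d\ge0$ be the eigenvalues of $T$, with orthonormal eigenvectors $e_1,\dots,e_d$. If $\lambda_n\ge1$, then $\operatorname{tr}T=n$ forces $\lambda_i=0$ for $i>n$. In that case $\Sigma$ lies in the span of $e_1,\dots,e_n$, and $\nu$ is flat by Remark 2.1.

Thus $\lambda_n<1$. Put $\Pi X=(\langle X,e_1\rangle,\dots,\langle X,e_{n-1}\rangle)$. If $X\in\Sigma$ and $\Pi X=0$, then
$$|X|^2=\langle TX,X\rangle\le\lambda_n|X|^2,$$
so $X=0$. □

*Proof of Theorem* 2.2. We may assume $n\ge3$. Let $\Gamma=\Sigma\cap\mathbf S^{d-1}$, so that $\Sigma\setminus\{0\}$ is homeomorphic to $\Gamma\times\mathbf R$. By Lemma 2.1 the antipodal map is a free involution of $\Gamma$.

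*Case* 1. We use the homological form of the Borsuk–Ulam theorem (see [W]). Let $p:\Gamma\to\Gamma'=\Gamma/\pm$ be the double cover, and let $w\in H^1(\Gamma';\mathbf Z_2)$ be its class. The Gysin sequence
$$H^j(\Gamma')\xrightarrow{\,p^*\,}H^j(\Gamma)\longrightarrow H^j(\Gamma')\xrightarrow{\,\smile w\,}H^{j+1}(\Gamma')$$
is exact. By hypothesis $p^*$ is onto for $0\le j\le n-2$. Multiplication by $w$ is therefore injective in these degrees, and $w^{n-1}\ne0$.

If $\nu$ is not flat, Theorem 2.1 gives an odd map $X\mapsto\Pi X/|\Pi X|$ from $\Gamma$ to $\mathbf S^{n-2}$. Then $w$ is pulled back from $\mathbf{RP}^{n-2}$, so $w^{n-1}=0$. This is a contradiction.

*Case* 2. If $n\ge4$, the hypothesis includes $H_1(\Gamma)=0$. Poincaré duality mod $2$ on the $n$-manifold $\Gamma\times\mathbf R$ gives
$$H_{n-2}(\Gamma\times\mathbf R)\cong H^2_c(\Gamma\times\mathbf R)\cong H^1(\Gamma)=0,$$
and Case 1 applies.

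If $n=3$, then $\Gamma$ is connected, so by Nimer's theorem it is a single round $2$-sphere. Since $\Gamma=-\Gamma$, this sphere is centered at the origin. Hence $\Sigma$ is a $3$-plane. □

To reduce general uniform measures to Case 2 we need the following form of the compactness argument in [KT, §2]. We write $\Sigma_i\to\Sigma$ if $\operatorname{dist}(\cdot,\Sigma_i)\to\operatorname{dist}(\cdot,\Sigma)$ locally uniformly. If $0\in\Sigma_i$ and $\Sigma$ is an $n$-plane, this implies $\theta_{\Sigma_i}(0,1)\to0$.

LEMMA 2.2. *Let $\varepsilon_i\to0$. Let $\mu_i$ be Radon measures with $0\in\Sigma_i=\operatorname{spt}\mu_i$ and $\mu_i(B(0,1))=\omega_n$. Suppose that $\mu_i$ satisfies* (1.1) *with $\varepsilon=\varepsilon_i$ for $Q\in\Sigma_i\cap B(0,1/\varepsilon_i)$ and $r\le1/\varepsilon_i$. Then, for every $r>0$ and every bounded sequence $X_i\in\Sigma_i$,*
$$\mu_i(B(X_i,r))\to\omega_nr^n.\tag{2.3}$$
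*A subsequence of $\mu_i$ converges weakly. Along any such subsequence the limit $\nu$ is $n$-uniform and $\Sigma_i\to\operatorname{spt}\nu$.*

*Proof.* Let $|X_i|\le a<\rho$. Finitely many applications of (1.1) give
$$\frac{\mu_i(B(X_i,r))}{\mu_i(B(X_i,\rho))}\to\Big(\frac r\rho\Big)^n,\qquad \mu_i(B(0,\rho\pm a))\to\omega_n(\rho\pm a)^n.$$
Since $B(0,\rho-a)\subset B(X_i,\rho)\subset B(0,\rho+a)$, all limit points of $\mu_i(B(X_i,r))$ lie between $\omega_nr^n(1-a/\rho)^n$ and $\omega_nr^n(1+a/\rho)^n$. Letting $\rho\to\infty$ proves (2.3).

In particular the $\mu_i$ are locally bounded, so we can pass to a subsequence with a weak limit $\nu$. Every point of $\operatorname{spt}\nu$ is a limit of points of $\Sigma_i$. Conversely, suppose that $X_i\in\Sigma_i$ tends to $X$ along a subsequence. Then (2.3) gives
$$\nu(B(X,r-\eta))\le\omega_nr^n\le\nu(\overline B(X,r+\eta))\quad\text{for }0<\eta<r.$$
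Hence $X\in\operatorname{spt}\nu$ and $\nu(B(X,r))=\omega_nr^n$ for all $r$. □

The next proposition is a version of Federer's dimension reduction, which was applied to uniform measures in [N1].

PROPOSITION 2.1. *Let $\mathcal F$ be a family of $n$-uniform measures whose supports contain $0$. Suppose that $\mathcal F$ is closed under weak limits and under the maps $\nu\mapsto\nu_{X,r}$, and that it contains a nonflat measure. Then it contains a measure which, after a rotation, has the form $\lambda\times\mathcal L^l$ on $\mathbf R^{d-l}\times\mathbf R^l$, where:*

1. *$\lambda$ is a nonflat conical $m$-uniform measure, with $m=n-l\ge3$;*
2. *$\operatorname{spt}\lambda\setminus\{0\}$ is a topological $m$-manifold.*

*Proof.* By Preiss's theorem, $\mathcal F$ contains nonflat conical measures. Let $l$ be the largest dimension of a linear subspace $W$ whose translations preserve one of them, say $\nu$. Then $\nu=\lambda\times\mathcal L^l$ on $W^\perp\times W$.

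By Fubini's theorem $\lambda$ satisfies (2.1) with $m=n-l$ in place of $n$. The left side of (2.1) is nonincreasing in $s$, so $m\ge0$. If $m=0$ then $\lambda$ is a point mass, and if $m=1,2$ it is flat. Thus $m\ge3$, and statement 1 follows.

Let $C=\operatorname{spt}\lambda$. Suppose that $X_i\in C$, $X_i\to X\ne0$, and $r_i\to0$. By Lemma 2.2 we may assume that $\lambda_i=\lambda_{X_i,r_i}$ converges to an $m$-uniform measure $\lambda'$. Fix $t\in\mathbf R$ and put $\rho_i=1+tr_i$. Since $\lambda$ is conical, for large $i$ and all Borel sets $E$,
$$\lambda_i(\rho_iE+tX_i)=r_i^{-m}\lambda\big(\rho_i(X_i+r_iE)\big)=\rho_i^m\lambda_i(E).$$
Hence $\lambda'$ is invariant under translation by $tX$.

The measure $\nu'=\lambda'\times\mathcal L^l=\lim\nu_{X_i,r_i}$ belongs to $\mathcal F$ and is invariant under $W\oplus\mathbf RX$. The same is true of the conical measure $\nu'_\infty$, which is therefore flat by the choice of $l$. By Preiss's theorem $\nu'$ is flat, and so is $\lambda'$.

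The sequences $X_i$ and $r_i$ were arbitrary. It follows that $\theta_C(X,r)$, computed with $m$-planes, tends to $0$ as $r\to0$, uniformly on compact subsets of $C\setminus\{0\}$. Reifenberg's theorem gives statement 2. □

## 3. Doubling, acyclicity and flatness

In this section we prove the quantitative form of the Main Theorem and the Bernstein theorem. Homological conditions do not in general survive Hausdorff limits, because a cycle in the limit need not be close to a cycle in the approximating sets. We show that under our hypotheses it always is.

THEOREM 3.1. *Given $\Lambda\ge2$ and $\delta>0$, there is $\varepsilon=\varepsilon(n,d,\Lambda,\delta)>0$ with the following property. Let $\mu$ be a Radon measure with support $\Sigma$, let $Q_0\in\Sigma$, and let $R>0$. Assume that, for all $Q\in\Sigma\cap B(Q_0,2R)$ and $r\le R$:*

1. *$\mu$ satisfies* (1.1);
2. *$\Sigma$ is $(n-3,\Lambda)$-acyclic at $(Q,r)$.*

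*Then $\theta(Q,r)\le\delta$ for $Q\in\Sigma\cap B(Q_0,R)$ and $r\le\varepsilon R$.*

THEOREM 3.2. *Let $\nu$ be $n$-uniform. If $\operatorname{spt}\nu$ is $(n-3,\Lambda)$-acyclic at $(Q,r)$ for all $Q\in\operatorname{spt}\nu$ and $r>0$, then $\nu$ is flat.*

Fix $\Lambda$. Call a sequence $\{\mu_i\}$ *admissible* if it satisfies the hypotheses of Lemma 2.2 and, in addition, $\Sigma_i$ is $(n-3,\Lambda)$-acyclic at $(Q,r)$ for $Q\in\Sigma_i\cap B(0,1/\varepsilon_i)$ and $r\le1/\varepsilon_i$. Both theorems follow from the next statement.

MAIN LEMMA. *The weak limit of an admissible sequence is flat.*

For Theorem 3.2, apply it to the constant sequence $\nu_{X,1}$. If Theorem 3.1 fails, there are counterexamples with $\varepsilon_i\to0$, in which $\theta(Q_i,r_i)>\delta$. Rescale each so that $B(Q_i,r_i)$ becomes the unit ball and has mass $\omega_n$. This gives an admissible sequence with $\theta_{\Sigma_i}(0,1)>\delta$. By Lemma 2.2 and the Main Lemma, a subsequence of the $\Sigma_i$ converges to an $n$-plane, which is a contradiction.

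The rest of the section proves the Main Lemma. By Preiss's theorem we may assume $n\ge3$. We write $|c|$ for the union of the images of the simplices of a chain $c$, and $N_\eta(E)$ for the open $\eta$-neighborhood of $E$. We begin by showing that small cycles can be filled.

LEMMA 3.1. *Let $\{\mu_i\}$ be admissible and let $i$ be large. If $X\in\Sigma_i\cap B(0,2)$, $0<\rho\le1$ and $0\le j\le n-3$, then every $j$-cycle in $\Sigma_i\cap B(X,\rho)$ bounds in $\Sigma_i\cap B(X,11\Lambda\rho)$.*

*Proof.* Take $i$ so large that $\varepsilon_i<1/10$. By (1.1), $\mu_i(B(X,3\rho))<\mu_i(B(X,6\rho))$. Hence there is $Y\in\Sigma_i$ such that $t=|X-Y|$ satisfies $3\rho\le t<6\rho$. With $r=4t/3$ we have $B(X,\rho)\subset A(Y,r/2,r)$. The cycle therefore bounds in $\Sigma_i\cap B(Y,\Lambda r)$, and
$$B(Y,\Lambda r)\subset B(X,(8\Lambda+6)\rho)\subset B(X,11\Lambda\rho).\qquad\square$$

LEMMA 3.2. *Let $\nu$ be the weak limit of an admissible sequence, and let $\Sigma=\operatorname{spt}\nu$. For $0\le j\le n-3$, every $j$-cycle $z$ in $\Sigma\cap A(0,1/2,1)$ bounds in every open set $U\subset\mathbf R^d$ which contains $\Sigma\cap\overline A(0,1/\Lambda,\Lambda)$.*

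*Proof.* Choose $\eta\in(0,1)$ with $N_\eta(|z|)\subset U\cap A(0,1/2,1)$. Define
$$c_0=1,\qquad c_p=11\Lambda(c_{p-1}+2)+1,\qquad \kappa=\frac{\eta}{c_j+2}.$$
Barycentric subdivision does not change the class of $z$ in $|z|$. We may thus assume that each simplex of $z$ has image of diameter less than $\kappa$. Let $\mathcal C$ be the chain complex generated by these finitely many simplices and all their faces. Since $\Sigma_i\to\Sigma$, we can fix $i$ so large that Lemma 3.1 applies and
$$|z|\subset N_\kappa(\Sigma_i),\qquad \Sigma_i\cap A(0,1/\Lambda,\Lambda)\subset U.\tag{3.1}$$

We construct a chain map $\varphi$ from $\mathcal C$ to the singular chains of $\Sigma_i$ such that
$$|\varphi(\sigma)|\subset N_{c_p\kappa}(|\sigma|)\quad\text{for each }p\text{-simplex }\sigma\text{ of }\mathcal C.\tag{3.2}$$
Send each vertex to a nearest point of $\Sigma_i$. Suppose that $\varphi$ is defined below dimension $p$, where $1\le p\le j$. Let $\sigma$ be a $p$-simplex, and let $X$ be the image under $\varphi$ of one of its vertices. Then $\varphi(\partial\sigma)$ is a $(p-1)$-cycle in $\Sigma_i\cap B(X,(c_{p-1}+2)\kappa)$. By Lemma 3.1 it bounds a chain in $\Sigma_i\cap B(X,(c_p-1)\kappa)$. We take this chain as $\varphi(\sigma)$, and (3.2) holds.

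For each simplex $\sigma$ of $\mathcal C$, let $U_\sigma$ be the $c_j\kappa$-neighborhood of the convex hull of $|\sigma|$. This set is convex, contains $|\sigma|$ and $|\varphi(\sigma)|$, and lies in $N_\eta(|z|)$. Moreover $U_\tau\subset U_\sigma$ when $\tau$ is a face of $\sigma$. By induction on dimension we can choose chains $h(\sigma)$ in $U_\sigma$ with
$$\partial h(\sigma)=\sigma+\varphi(\sigma)+h(\partial\sigma),$$
because the right side is a cycle in the convex set $U_\sigma$. The last term is absent when $\sigma$ is a vertex. Summing over the simplices of $z$, we see that $z+\varphi(z)$ bounds in $N_\eta(|z|)\subset U$.

Finally, $\varphi(z)$ is a cycle in $\Sigma_i\cap A(0,1/2,1)$. It bounds in $\Sigma_i\cap A(0,1/\Lambda,\Lambda)$, and hence in $U$ by (3.1). □

*Proof of the Main Lemma.* Let $\mathcal F$ be the family of weak limits of admissible sequences. Its members are $n$-uniform and have $0$ in their support. Weak convergence of Radon measures is metrizable, so a diagonal argument shows that $\mathcal F$ is closed under weak limits.

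Let $\nu=\lim\mu_i\in\mathcal F$, $X\in\operatorname{spt}\nu$ and $r>0$. Choose $X_i\in\Sigma_i$ tending to $X$. The measures
$$E\mapsto\omega_n\,\frac{\mu_i(X_i+rE)}{\mu_i(B(X_i,r))}$$
form an admissible sequence, and by (2.3) they converge to $\nu_{X,r}$. Thus $\nu_{X,r}\in\mathcal F$.

Suppose that $\mathcal F$ contains a nonflat measure. Let $\lambda\times\mathcal L^l$ be the member given by Proposition 2.1, and put $C=\operatorname{spt}\lambda$ and $\Sigma=C\times\mathbf R^l$. The cone $C$ is a manifold away from its vertex, so $\Sigma\setminus\{0\}$ is locally compact and locally contractible. By Borsuk's theorem [Do, IV.8.12] it is a retract of an open set $U\subset\mathbf R^d$.

Let $0\le j\le n-3$. Since $\Sigma$ is a cone, every class in $\widetilde H_j(\Sigma\setminus\{0\})$ is represented by a cycle in $\Sigma\cap A(0,1/2,1)$. This cycle bounds in $U$ by Lemma 3.2, and so, after retraction, in $\Sigma\setminus\{0\}$. Hence $\widetilde H_j(\Sigma\setminus\{0\})=0$.

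The intersection of $\Sigma$ with the unit sphere is the $l$-fold suspension of the intersection of $C$ with the unit sphere. Therefore
$$\widetilde H_q(C\setminus\{0\})\cong\widetilde H_{q+l}(\Sigma\setminus\{0\})=0\quad\text{for }0\le q\le m-3.$$
By Case 2 of Theorem 2.2, $\lambda$ is flat. This is a contradiction. □

## 4. Some characterizations of Reifenberg flat sets with vanishing constant

In this section we complete the proof of the Main Theorem, derive its consequences, and show that it is sharp. Manifolds are understood to have no boundary. The first lemma is a standard duality argument.

LEMMA 4.1. *If $\Sigma$ is a linearly locally contractible topological $n$-manifold, then $\Sigma$ is annularly $(n-2)$-acyclic.*

*Proof.* Let $Q$, $r$ and $\Lambda$ be as in Definition 1.4, and put
$$U=\Sigma\cap B(Q,\Lambda r),\qquad F=\Sigma\cap\overline B(Q,r/2),\qquad F'=\Sigma\cap\overline B(Q,r/(4\Lambda)).$$
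Let $z$ be a $j$-cycle in $\Sigma\cap A(Q,r/2,r)$, with $0\le j\le n-2$. Then $z=\partial c$ for a chain $c$ in $U$, and $c$ defines a class in $H_{j+1}(U,U\setminus F)$.

Duality in the manifold $U$ [Do, VIII.7] identifies the natural map
$$H_{j+1}(U,U\setminus F)\to H_{j+1}(U,U\setminus F')$$
with the restriction $\check H^{n-j-1}(F)\to\check H^{n-j-1}(F')$ in Čech cohomology. This restriction is zero, because $n-j-1\ge1$ and $F'$ contracts in $F$.

Thus $c=\partial b+c'$ with $c'$ a chain in $U\setminus F'$. Consequently $z=\partial c'$ bounds in $\Sigma\cap A(Q,r/(4\Lambda),4\Lambda r)$. □

*Proof of the Main Theorem.* Assume statement 2. Fix $Q_0\in\Sigma$, and take $\Lambda$ from Definition 1.3 with $K=\overline B(Q_0,1)$. Given $\delta>0$, the hypotheses of Theorem 3.1 hold for all small $R$. Hence $\theta(Q,r)\le\delta$ for $Q$ near $Q_0$ and $r$ small. Covering a compact subset of $\Sigma$ by finitely many such neighborhoods gives statement 1.

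Assume statement 1. The measure is provided by [DKT]. For $Q$ in a compact subset of $\Sigma$ and $r$ small, Reifenberg's theorem shows that $\Sigma\cap B(Q,r)$ is an $n$-manifold and that
$$\Sigma\cap B(Q,r/2)\subset g\big(V\cap B(Q,3r/4)\big)\subset\Sigma\cap B(Q,r).$$
The middle set is contractible. So $\Sigma$ is linearly locally contractible, and Lemma 4.1 applies. □

The Main Theorem and Lemma 4.1 give the following.

COROLLARY 4.1. *Let $\Sigma$ be a linearly locally contractible topological $n$-manifold. Then $\Sigma$ is the support of an asymptotically optimally doubling measure if and only if it is Reifenberg flat with vanishing constant.*

We next consider measures with a Hölder rate. Suppose that $\alpha>0$ and that, for each compact set $K$,
$$\left|\frac{\mu(B(Q,r))}{\omega_nr^n}-1\right|\le C_Kr^\alpha\quad\text{for }Q\in K\cap\operatorname{spt}\mu,\ 0<r\le1.\tag{4.1}$$

THEOREM ([DKT], [PTT]). *There is $\beta=\beta(\alpha)>0$ such that, if* (4.1) *holds, then $\operatorname{spt}\mu$ is an $n$-dimensional $C^{1,\beta}$ submanifold near each point $Q$ at which $\lim_{r\to0}\theta(Q,r)=0$.*

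COROLLARY 4.2. *The set $\Sigma$ is an $n$-dimensional $C^{1,\beta}$ submanifold for some $\beta>0$ if and only if it is annularly $(n-3)$-acyclic and is the support of a measure satisfying* (4.1) *for some $\alpha>0$.*

*Proof.* A measure satisfying (4.1) is asymptotically optimally doubling. If its support is annularly $(n-3)$-acyclic, the Main Theorem gives $\theta(Q,r)\to0$ at every point, and the theorem just quoted applies. Conversely, Hausdorff measure on a $C^{1,\beta}$ submanifold satisfies (4.1) by the area formula, and Lemma 4.1 gives the acyclicity. □

The degree $n-3$ cannot be lowered in the Main Theorem, in Theorems 3.1 and 3.2, or in Corollary 4.2.

PROPOSITION 4.1. *Let $n\ge3$ and*
$$\Sigma=\{(x,h,z)\in\mathbf R^3\times\mathbf R\times\mathbf R^{n-3}:|h|=|x|\}.$$
*Then $\Sigma$ is the support of a nonflat conical $n$-uniform measure, and $\Sigma$ is $(n-4,3)$-acyclic at all points and scales.*

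*Proof.* The first assertion is proved in [KP]. For the second we may assume $n\ge4$. The halves $\Sigma^\pm=\Sigma\cap\{\pm h\ge0\}$ are copies of $\mathbf R^n$, with coordinates $(x,z)$, and they meet in $\mathbf R^{n-3}$. By symmetry take $Q=(x_0,|x_0|,0)$. Define $\varrho\ge0$ on $\Sigma$ by
$$\varrho^2=|x-x_0|^2+|z|^2\ \text{ on }\Sigma^+,\qquad \varrho^2=(|x|+|x_0|)^2+|z|^2\ \text{ on }\Sigma^-.$$
Then $\varrho(P)\le|P-Q|\le\sqrt2\,\varrho(P)$. Hence the set $E=\{r/3<\varrho<r\}$ contains $\Sigma\cap A(Q,r/2,r)$ and lies in $A(Q,r/3,3r)$.

The set $E\cap\Sigma^+$ is an annulus in $\mathbf R^n$, and it is all of $E$ if $|x_0|\ge r$. Suppose that $|x_0|<r$. On $\Sigma^-$ the function $\varrho$ increases strictly along rays from the origin. So $E\cap\Sigma^-$ is homeomorphic to a ball or an annulus in $\mathbf R^n$, and $E\cap\Sigma^+\cap\Sigma^-$ to a ball or an annulus in $\mathbf R^{n-3}$. These sets are semialgebraic, so the Mayer–Vietoris sequence applies. In all cases $\widetilde H_j(E)=0$ for $j\le n-4$. □

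Finally, Theorem 2.1 also removes the dependence on dimension from the flatness hypothesis of [DKT]. In codimension one, [KT] assumes $\delta<1/(4\sqrt2)$. The next theorem contains that range in every codimension.

THEOREM 4.1. *If the support of an asymptotically optimally doubling measure is $\frac15$-Reifenberg flat, then it is Reifenberg flat with vanishing constant.*

Say that $\Sigma$ has *property* (R) if for all $X\in\Sigma$ and $r>0$ there is an $n$-plane $V$ through $X$ such that
$$\operatorname{dist}(\cdot,V)\le r/5\ \text{ on }\Sigma\cap\overline B(X,r),\qquad \operatorname{dist}(\cdot,\Sigma)\le r/5\ \text{ on }V\cap\overline B(X,r).$$
The following lemma uses the critical point theory of distance functions (compare [CCL]).

LEMMA 4.2. *Suppose that $\Sigma=-\Sigma$ has property* (R), *and let $u=\operatorname{dist}(\cdot,\Sigma)$ and $b=0.21$. Then there is a continuous odd map $f:\mathbf R^d\to\Sigma$ with $|f(Z)-Z|\le u(Z)/b$.*

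*Proof of Lemma* 4.2. Let $Z\notin\Sigma$ and $\rho=u(Z)$. Let $\mathcal N(Z)$ be the set of points of $\Sigma$ nearest to $Z$, and let $P$ be the point of its convex hull nearest to $Z$. Write $|P-Z|=a\rho$. For $Y\in\mathcal N(Z)$ we have $\langle Y-P,P-Z\rangle\ge0$, and so
$$|Y-P|^2\le(1-a^2)\rho^2,\qquad \langle Y-Z,P-Z\rangle\ge a^2\rho^2.\tag{4.2}$$

We claim that $a\ge9/41$. We may assume $a<1$. Apply (R) at a point $Y_0\in\mathcal N(Z)$ with $r=2\rho\sqrt{1-a^2}$. By (4.2), $\mathcal N(Z)\subset\overline B(Y_0,r)$. By convexity, $P$ lies in this ball and within $r/5$ of $V$. Its projection onto $V$ lies in the same ball, so $u(P)\le2r/5$. Since $u(P)\ge(1-a)\rho$, we obtain
$$1-a\le\tfrac45\sqrt{1-a^2},$$
which is the claim.

As $9/41>b$, (4.2) shows that the unit vector $v=(P-Z)/|P-Z|$ satisfies $\langle v,Y-Z\rangle>b\,u(Z)$ for all $Y\in\mathcal N(Z)$. Since $\mathcal N$ is upper semicontinuous, the same $v$ works at all points near $Z$. A partition of unity gives a smooth vector field $\xi$ on $\mathbf R^d\setminus\Sigma$ with
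$$|\xi|\le1,\qquad\langle\xi(Z),Y-Z\rangle\ge b\,u(Z)\quad\text{for }Y\in\mathcal N(Z).$$
Replacing $\xi(Z)$ by $\frac12(\xi(Z)-\xi(-Z))$, we may assume that $\xi$ is odd.

Let $Z_t$ be the flow of the locally Lipschitz field $u\xi$. For almost every $t$,
$$-u(Z_t)\le\frac d{dt}u(Z_t)\le-b\,u(Z_t).$$
Thus the flow exists for all $t\ge0$, and its speed is at most $e^{-bt}u(Z)$. It converges locally uniformly to a continuous odd map $f:\mathbf R^d\setminus\Sigma\to\Sigma$ with $|f(Z)-Z|\le u(Z)/b$. By this bound, $f$ extends continuously by the identity on $\Sigma$. □

*Proof of Theorem* 4.1. Suppose that the conclusion fails. Then there are a bounded sequence $Q_i$ in the support and radii $r_i\to0$ with $\inf_i\theta(Q_i,r_i)>0$. By Lemma 2.2, a subsequence of the rescaled measures converges to a nonflat $n$-uniform measure $\nu$.

The support of $\nu$ has property (R). To see this at $(X,r)$, take a limit of approximating planes at points tending to $X$ and at a radius $r'>r$, and then let $r'\downarrow r$. The same argument shows that $\Sigma=\operatorname{spt}\nu_\infty$ has property (R). By Preiss's theorem $\nu_\infty$ is not flat, and by Lemma 2.1 $\Sigma=-\Sigma$.

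Let $V$ be the plane given by (R) at $(0,1)$, and let $f$ be as in Lemma 4.2. If $Z\in V$ and $|Z|=1$, then $|f(Z)-Z|\le1/(5b)<1$, so $f(Z)\ne0$. With $\Pi$ as in Theorem 2.1, $\Pi\circ f$ is a continuous odd map from an $(n-1)$-sphere to $\mathbf R^{n-1}$ with no zero. This contradicts the Borsuk–Ulam theorem. □
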